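\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rdiv}{div}
\DeclareMathOperator{\supp}{supp}

\title{\bf A Short Proof of the H\"older Stability for an\\
Inverse Source Problem for Hyperbolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the H\"older stability theorem of Jiang, Liu and Yamamoto for the spatial factor of a source in a hyperbolic equation with time-dependent principal part. The original proof derives a second-order Carleman estimate and treats the equation and its first two time derivatives in succession. We apply the ordinary Carleman estimate once, to a combination of the weighted solution and its moving average in time. The argument needs less regularity of the solution and weaker norms of the data. It also avoids an extension inequality in the original proof which fails for boundary data.

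\medskip\noindent
{\bf Keywords}\quad Inverse source problem, Time-dependent principal part, Carleman estimate, Moving average
\end{abstract}

\section{Introduction}

Let $T>0$, let $\Omega\subset\R^n$ be a bounded domain of class $C^2$ with outward unit normal $\nu$, and put $Q:=\Omega\times(-T,T)$. We study solutions of
\begin{equation}\label{eq-gov}
\begin{cases}
\cH u:=(\pa_t^2-\cA(t))u=f(x)R(x,t) & \mbox{in }Q,\\
u(\,\cdot\,,0)=\pa_tu(\,\cdot\,,0)=0 & \mbox{in }\Omega,
\end{cases}
\end{equation}
where
\[
\cA(t)u:=\rdiv(a(x,t)\nabla u)+b(x,t)\cdot\nabla u+c(x,t)u
\]
and the matrix $a$ is symmetric and uniformly positive definite on $\ov Q$. The conormal derivative is written $\pa_\cA u:=a\nu\cdot\nabla u$.

\begin{prob}\label{prob}
Given $R$, a relatively open set $\Gamma\subset\pa\Omega$ and a subdomain $\omega\subset\Omega$, estimate $f$ in \eqref{eq-gov} in terms of

{\bf Case (I).} the values of $u$ and $\pa_\cA u$ on $\Gamma\times(-T,T)$, or

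{\bf Case (II).} the values of $u$ in $\omega\times(-T,T)$.
\end{prob}

Carleman estimates were brought to such problems by Bukhgeim and Klibanov \cite{BK}. For a time-independent principal part, Imanuvilov and Yamamoto \cite{IYa,IYb} obtained Lipschitz stability; see Bellassoued and Yamamoto \cite{BY} for a systematic account. Huang, Imanuvilov and Yamamoto \cite{HIY} shortened the argument in that setting by removing the cut-off functions.

When $a$ depends on $t$, differentiating \eqref{eq-gov} in time produces second-order spatial derivatives of $u$, which the Carleman estimate does not control. Jiang, Liu and Yamamoto \cite{JLY} overcame this and proved H\"older stability for Problem \ref{prob}. They derive a second-order Carleman estimate, apply it to cut-off versions of $u$ and $\pa_tu$, and insert both results into the first-order estimate for $\pa_t^2u$. Yu, Liu and Yamamoto \cite{YLY} use the same scheme for a coefficient problem. Related stability results on Lorentzian manifolds are due to Takase \cite{T20,T23}.

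In this paper that scheme is replaced by one bounded operator,
\begin{equation}\label{eq-L}
(\cL v)(t):=s^{6/5}v(t)+\frac1{h^3}\int_{-h}^h\bigl(v(t)-v(t+\sigma)\bigr)\,d\sigma,
\end{equation}
where $s$ is the Carleman parameter and $h>0$ is small. Three properties of $\cL$ carry the proof. First, $\cL$ approximates $s^{6/5}-\frac13\pa_t^2$, so its value on the weighted solution at $t=0$ detects $f$. Second, the term $s^{6/5}$ makes its commutator with the equation small enough to be absorbed by a single application of the Carleman estimate. Third, $\cL$ is bounded on $L^2$, so the data can be extended into $\Omega$ for each time separately.

From \cite{JLY} we keep the ideas of reading $f$ off $\pa_t^2u(\,\cdot\,,0)$ and of bounding spatial second derivatives through the ellipticity of $\cA(t)$, as well as the customary cut-off and final choice of $s$. Commuting a Fourier multiplier through a Carleman estimate is a familiar way of changing its Sobolev index; see, e.g., Imanuvilov, Isakov and Yamamoto \cite{IIY}, and Diao and Durdiev \cite{DD} for a recent related use of regularization. Multipliers in time alone appear in Tataru \cite{Ta}, and our commutator bounds are of the type introduced by Friedrichs \cite{F}. The contribution here is the choice \eqref{eq-L} and the resulting proof.

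Section \ref{sec-main} lists the standard facts we use and states the theorem, which is proved in Section \ref{sec-proof}. Section \ref{sec-con} contains concluding remarks, and Appendix \ref{sec-app} proves the key lemma.

\section{Preliminaries and Main Result}\label{sec-main}

As in \cite{JLY}, we assume throughout that
\begin{equation}\label{eq-coef}
\begin{gathered}
a\in W^{2,\infty}(-T,T;W^{1,\infty}(\Omega)),\qquad b,c,R\in W^{2,\infty}(-T,T;L^\infty(\Omega)),\\
|R(\,\cdot\,,0)|\ge r_0>0\quad\mbox{in }\Omega.
\end{gathered}
\end{equation}
We quote three textbook facts.

\begin{lem}\label{lem-std}
{\rm(a) (\cite[Theorem 8.12]{GT})} There is a constant $C$, independent of $t\in[-T,T]$, such that
\[
\|y\|_{H^2(\Omega)}\le C\left(\|\cA(t)y\|_{L^2(\Omega)}+\|y\|_{L^2(\Omega)}\right),\qquad y\in H^2(\Omega)\cap H_0^1(\Omega).
\]

{\rm(b) (\cite[\S1.5.1]{G})} The trace map $y\mapsto(y,\pa_\nu y)$ from $H^2(\Omega)$ to $H^{3/2}(\pa\Omega)\times H^{1/2}(\pa\Omega)$ has a bounded linear right inverse, and its kernel is $H_0^2(\Omega)$.

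{\rm(c) (\cite[\S1.4.2]{G})} Every function in $H^2(\R^{n+1})$ supported in $\ov Q$ is an $H^2$-limit of functions in $C_0^\infty(Q)$.
\end{lem}

Fix $d\in C^2(\ov\Omega)$ and $\beta,\lambda>0$. For $\delta\ge0$, put
\begin{gather*}
\psi(x,t):=d(x)-\beta t^2,\qquad\vp:=e^{\lambda\psi},\\
Q_\delta:=\{(x,t)\in Q;\ \psi(x,t)>\delta\},\qquad\Omega_\delta:=\{x\in\Omega;\ d(x)>\delta\}.
\end{gather*}
The geometric hypothesis is
\begin{equation}\label{eq-geo}
\ov{Q_0}\subset(\Omega\cup\Gamma)\times(-T,T),\qquad\pa\omega\supset\Gamma.
\end{equation}
The first inclusion implies that $\psi(\,\cdot\,,\pm T)\le0$ and that $\Gamma$ contains every boundary point where $d>0$. The second concerns only Case (II) and has its usual meaning: $\omega$ contains the intersection of $\Omega$ with a neighborhood of $\Gamma$. This is automatic if $\omega$ is a Lipschitz domain. It is also implicit in \cite{JLY}, whose theorem is false for completely arbitrary $\omega$ (see Section \ref{sec-con}).

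As in \cite{JLY}, the ordinary Carleman estimate is a hypothesis: there are $C,s_0>0$ such that
\begin{equation}\label{eq-CE}
\int_{Q_0}\left(s|\nabla_{x,t}y|^2+s^3|y|^2\right)e^{2s\vp}\,dxdt\le C\int_{Q_0}|\cH y|^2e^{2s\vp}\,dxdt
\end{equation}
whenever $s\ge s_0$ and $y\in C_0^\infty(Q_0)$.

\begin{thm}\label{thm}
Assume \eqref{eq-coef}--\eqref{eq-CE}. Let $f\in L^2(\Omega)$ and $u\in H^2(Q)$ satisfy \eqref{eq-gov} and
\begin{equation}\label{eq-M}
\|u\|_{H^3(-T,T;L^2(\Omega))}+\|u\|_{H^2(-T,T;H^1(\Omega))}\le M
\end{equation}
with some $M>0$, and suppose that
\[
D:=\begin{cases}
\|u\|_{H^2(-T,T;H^{3/2}(\Gamma))}+\|\pa_\cA u\|_{H^2(-T,T;H^{1/2}(\Gamma))} & \mbox{in Case {\rm(I)}},\\
\|u\|_{H^2(-T,T;H^2(\omega))} & \mbox{in Case {\rm(II)}}
\end{cases}
\]
is finite. Then for every $\delta>0$ there are $C>0$ and $\theta\in(0,1)$, independent of $u$, $f$ and $M$, such that
\begin{equation}\label{eq-stab}
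\|f\|_{L^2(\Omega_\delta)}\le CM^{1-\theta}D^\theta.
\end{equation}
\end{thm}

This contains \cite[Theorem 2.3]{JLY}. That theorem also requires $u\in\bigcap_{k=0}^2H^{4-k}(-T,T;H^k(\Omega))$. It adds the $H^1(-T,T;H^2(\Omega))$-norm to \eqref{eq-M}, a norm with four time derivatives to $D$, and the term $CD$ to \eqref{eq-stab}. No lower bound on $T$ is needed beyond \eqref{eq-geo}. Finally, \cite{JLY} assumes $d>0$ on $\ov\Omega$. As noted in \cite{YLY}, this forces $\Gamma=\pa\Omega$ and gives $\Omega_\delta=\Omega$ for small $\delta$. We do not use the sign of $d$, so $\Gamma$ may be a proper part of the boundary.

Below, $C$ denotes positive constants independent of $s$, $h$, $M$ and the functions being estimated, and $s\ge1$. Functions vanishing near $t=\pm T$ are extended by zero to all $t\in\R$. We write $\|\cdot\|$ and $\|\cdot\|_\Omega$ for the norms of $L^2(\Omega\times\R)$ and $L^2(\Omega)$, and $v(t)$ for $v(\,\cdot\,,t)$.

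\section{Proof of Theorem \ref{thm}}\label{sec-proof}

The operator \eqref{eq-L} is the Fourier multiplier in $t$ with symbol
\begin{equation}\label{eq-m}
m(\tau)=s^{6/5}+\frac2{h^2}\left(1-\frac{\sin h\tau}{h\tau}\right)\asymp s^{6/5}+\min(\tau^2,h^{-2}),
\end{equation}
where $\asymp$ means that the ratio lies between two positive absolute constants. For $\ve>0$, set
\[
Pv:=e^{s\vp}\cH(e^{-s\vp}v),\qquad V_\ve:=\{v\in H^2(\R^{n+1});\ \supp v\subset\ov{Q_\ve}\}.
\]
The Carleman estimate enters only through the next lemma, which is proved in Appendix \ref{sec-app}.

\begin{lem}\label{lem-key}
Assume \eqref{eq-coef}--\eqref{eq-CE} and let $\ve>0$. There are $C,s_1,h_1>0$ such that
\[
s\,\|(\cL v)(0)\|_\Omega\le C\|\cL Pv\|+Ch^2\|\cL\pa_t^2v\|
\]
for all $s\ge s_1$, $0<h\le h_1$ and $v\in V_{2\ve}$.
\end{lem}

\begin{proof}[Completion of the proof of Theorem \ref{thm}]
By \eqref{eq-coef} and \eqref{eq-M}, each term of the equation in \eqref{eq-gov} is continuous in $t$ with values in $H^{-1}(\Omega)$. Taking $t=0$ gives
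\begin{equation}\label{eq-f}
\pa_t^2u(0)=fR(0),\qquad\mbox{and hence}\qquad\|f\|_\Omega\le CM.
\end{equation}

{\bf Step 1. Choice of $v$ and $h$.}
Let $\ve:=\delta/4$ and $\chi:=\zeta(\psi)$, where $\zeta:\R\to[0,1]$ is smooth, vanishes on $(-\infty,2\ve]$ and equals $1$ on $[3\ve,\infty)$. Choose $\eta\in C_0^\infty(\R^n)$ which equals $1$ near the compact set $\{x\in\pa\Omega;\ d(x)\ge2\ve\}\subset\Gamma$ and satisfies $\pa\Omega\cap\supp\eta\subset\Gamma$.

In Case (II), we also arrange $\Omega\cap\supp\eta\subset\omega$ and put $\wt u:=\eta u$. In Case (I), let $\wt u(t)$ be the image of $(\eta u(t),\eta\,\pa_\nu u(t))$ under the right inverse in Lemma \ref{lem-std}(b). Here
\[
\pa_\nu u=(a\nu\cdot\nu)^{-1}(\pa_\cA u-a\nu\cdot\nabla_{\rm tan}u),
\]
where $\nabla_{\rm tan}$ is the tangential gradient. The coefficients and their first two time derivatives are Lipschitz in $x$, so they act boundedly on $H^{1/2}(\pa\Omega)$. Thus in both cases $\|\wt u\|_{H^2(-T,T;H^2(\Omega))}\le CD$, and $\chi(u-\wt u)$ has zero Cauchy data on $\pa\Omega$ and vanishes near $t=\pm T$. Therefore
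\[
v:=U-\wt U\in V_{2\ve},\qquad\mbox{where}\quad U:=e^{s\vp}\chi u,\quad\wt U:=e^{s\vp}\chi\wt u.
\]

With $\Phi:=\max_{\ov Q}\vp$ and $\mu:=e^{3\lambda\ve}$, put
\[
h:=e^{-2\Phi s},\qquad F:=\|e^{s\vp(0)}f\|_\Omega,\qquad E:=s^3\left(e^{\mu s}M+e^{5\Phi s}D\right).
\]
Since $e^{s\vp}\le h^{-1/2}$, we have
\begin{equation}\label{eq-err}
h^{1/2}\|U\|_{H^3(\R;L^2(\Omega))}+h^{-2}\left(\|\wt U\|_{H^2(\R;L^2(\Omega))}+\|P\wt U\|\right)\le CE.
\end{equation}
Take $s\ge s_1$ so large that $h\le\min(h_1,s^{-6/5})$. Then \eqref{eq-m} gives
\begin{equation}\label{eq-m2}
m(\tau)\le C\min\left\{s^{6/5}+\tau^2,\ h^{-1}(1+|\tau|),\ h^{-2}\right\}.
\end{equation}

{\bf Step 2. The right-hand side in Lemma \ref{lem-key}.}
By \eqref{eq-gov},
\[
Pv=e^{s\vp}\chi Rf+e^{s\vp}[\cH,\chi]u-P\wt U.
\]
On $\ov Q$ we have $|\pa_t\vp|\le C|t|$ and $\vp(t)\le\vp(0)-c_0t^2$ with some $c_0>0$. In particular, $|\pa_t^2(e^{s\vp}\chi R)|\le C(s+s^2t^2)e^{s\vp}$, and the first bound in \eqref{eq-m2} yields
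\[
\|\cL(e^{s\vp}\chi Rf)\|\le CF\left(\int_\R(s^{6/5}+s^2t^2)^2e^{-2c_0st^2}\,dt\right)^{1/2}\le Cs^{6/5-1/4}F=Cs^{19/20}F.
\]
The commutator $[\cH,\chi]$ is of first order, has coefficients in $W^{2,\infty}(-T,T;L^\infty(\Omega))$, and vanishes where $\vp>\mu$. So the same bound and \eqref{eq-M} give $\|\cL(e^{s\vp}[\cH,\chi]u)\|\le CE$. The other two bounds in \eqref{eq-m2}, together with \eqref{eq-err}, give
\[
\|\cL P\wt U\|+h^2\|\cL\pa_t^2U\|+h^2\|\cL\pa_t^2\wt U\|\le CE.
\]
Hence Lemma \ref{lem-key} shows that
\begin{equation}\label{eq-upper}
\|(\cL v)(0)\|_\Omega\le Cs^{-1/20}F+CE.
\end{equation}

{\bf Step 3. Recovery of $f$.}
Since $U(0)=\pa_tU(0)=0$, Taylor's formula and the Cauchy--Schwarz inequality give
$\|U(\sigma)-\frac12\sigma^2\pa_t^2U(0)\|_\Omega\le|\sigma|^{5/2}\|\pa_t^3U\|$.
Inserting this into \eqref{eq-L} and using \eqref{eq-err}, we get
\[
\left\|(\cL v)(0)+\tfrac13\pa_t^2U(0)\right\|_\Omega\le Ch^{1/2}\|\pa_t^3U\|+Ch^{-2}\sup_t\|\wt U(t)\|_\Omega\le CE.
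\]
By \eqref{eq-f}, $\pa_t^2U(0)=e^{s\vp(0)}\chi(0)R(0)f$. Moreover, $|R(0)|\ge r_0$, and $\vp(0)\le\mu$ wherever $\chi(0)\ne1$. With \eqref{eq-f} and \eqref{eq-upper}, it follows that
\[
F\le C\|\pa_t^2U(0)\|_\Omega+Ce^{\mu s}M\le Cs^{-1/20}F+CE.
\]
Thus $F\le CE$ for all $s$ beyond some fixed $s_2$. On $\Omega_\delta$ we have $\vp(0)>e^{\lambda\delta}=\mu+2\gamma$ with $\gamma>0$, so
\[
\|f\|_{L^2(\Omega_\delta)}\le C\left(e^{-\gamma s}M+e^{5\Phi s}D\right)\qquad(s\ge s_2).
\]
By \eqref{eq-f}, this holds for every real $s$ after enlarging $C$. If $D=0$, let $s\to\infty$. Otherwise choose $s$ so that the two terms are equal. This gives \eqref{eq-stab} with $\theta=\gamma/(\gamma+5\Phi)$.
\end{proof}

\section{Concluding Remarks}\label{sec-con}

The exponent $6/5$ in \eqref{eq-L} can be replaced by any number in $(1,5/4)$. It must exceed $1$ for the absorption of the commutator in Appendix \ref{sec-app}, and stay below $5/4$ for the absorption of $F$.

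Keeping $h$ positive matters in Case (I). The proof in \cite{JLY} starts from an extension $\wt u$ of the Cauchy data with $\|\pa_t^2\wt u\|_{H^2(Q)}\le CD$; see (3.3) there. Such a bound fails in general, even with the larger $D$ of that paper. Indeed, take
\[
\Omega=(0,\pi),\quad\cA=\pa_x^2,\quad R=1,\quad f=\sin kx,\quad u=k^{-2}(1-\cos kt)\sin kx
\]
with a large integer $k$. Then $D=O(k)$. But $\pa_x\pa_t^2\wt u(0,t)=k\cos kt$ has $H^{1/2}(-T,T)$-norm of order $k^{3/2}$, so the trace theorem gives $k^{3/2}\le C\|\pa_t^2\wt u\|_{H^2(Q)}$. Our proof uses only $\|\wt u\|_{H^2(Q)}\le CD$, and so it establishes the theorem of \cite{JLY} in this case too.

Finally, $\pa\omega\supset\Gamma$ cannot be read as a bare inclusion for arbitrary $\omega$. Let $\Omega$ be the unit disc, $\cA=\Delta$, $R=1$, $f=\mathrm{Re}\,(x_1+ix_2)^k$ and $u=t^2f/2$. For $d=|x-x_0|^2$ with $x_0\notin\ov\Omega$, $\beta<1$ and large $\lambda$, estimate \eqref{eq-CE} is classical (see \cite[Lemma 1]{HIY}). Let $\omega$ be a spiral strip accumulating on the whole circle, so thin that $|\omega\cap\{|x|>1-r\}|=O(r^N)$ for every $N$. Then $\|f\|_\Omega\asymp k^{-1/2}$ and $M=O(k^2)$, while $D=O(k^{-N})$ for every $N$. This holds in the norms of \cite{JLY} as well as ours, and it excludes any H\"older estimate.

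\appendix
\section{Proof of Lemma \ref{lem-key}}\label{sec-app}

Expanding the definition of $P$ gives
\begin{align*}
Py&=\cH y-2s\left(\pa_t\vp\,\pa_ty-a\nabla\vp\cdot\nabla y\right)+s^2\left((\pa_t\vp)^2-a\nabla\vp\cdot\nabla\vp\right)y\\
&\quad-s\left(\pa_t^2\vp-\rdiv(a\nabla\vp)-b\cdot\nabla\vp\right)y.
\end{align*}
Thus $P=\sum_{|\alpha|\le2}s^{2-|\alpha|}p_\alpha\pa_{x,t}^\alpha$, where the $p_\alpha$ are bounded in $W^{2,\infty}(-T,T;L^\infty(\Omega))$ uniformly in $s\ge1$. For $y\in V_\ve$ and $s\ge s_0$ we have
\begin{gather}
s^{1/2}\|\pa_ty\|+s^{3/2}\|y\|\le C\|Py\|,\label{eq-A1}\\
\|y\|_{2,s}:=\sum_{|\alpha|\le2}s^{2-|\alpha|}\|\pa_{x,t}^\alpha y\|\le C\left(\|Py\|+\|\pa_t^2y\|+s^2\|y\|\right).\label{eq-A2}
\end{gather}
Indeed, \eqref{eq-A1} is \eqref{eq-CE} for $e^{-s\vp}y$, which lies in the $H^2$-closure of $C_0^\infty(Q_0)$ by Lemma \ref{lem-std}(c) and a cut-off. For \eqref{eq-A2}, integrate the square of Lemma \ref{lem-std}(a) in $t$ and bound the mixed derivatives by the pure ones using Plancherel's theorem. This gives
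\[
\|y\|_{H^2}\le C\left(\|Py\|+\|\pa_t^2y\|+s\|\nabla_{x,t}y\|+s^2\|y\|\right).
\]
Then use $s\|\nabla_{x,t}y\|\le C\|y\|_{H^2}^{1/2}(s^2\|y\|)^{1/2}$ and Young's inequality.

Choose $h_1$ with $\beta h_1(2T+h_1)\le\ve$. Since $\psi(\,\cdot\,,\pm T)\le0$, a time shift by at most $h_1$ carries $Q_{2\ve}$ into $Q_\ve$. Hence, for $v\in V_{2\ve}$ and $h\le h_1$, both
\[
w:=\cL v\qquad\mbox{and}\qquad(\cN v)(t):=\frac1{h^3}\int_{-h}^h\sigma\,v(t+\sigma)\,d\sigma
\]
belong to $V_\ve$. The symbol of $\cN$ is $im'(\tau)$. Put $q:=\min(|\tau|,h^{-1})$. By \eqref{eq-m} and the bound $|(\xi^{-1}\sin\xi)'|\le C\min(|\xi|,|\xi|^{-1})$,
\[
m\asymp s^{6/5}+q^2,\qquad|m'|\le Cq,\qquad|\tau m'|\le Cq^2.
\]
Since also $\tau^2\le(1+h^2\tau^2)q^2$, we obtain
\begin{equation}\label{eq-A3}
1+|m'|\le Cs^{-3/5}m,\qquad(\tau^2+s^2)(1+|m'|)\le C\left(|\tau|+s^{7/5}+h^2\tau^2\right)m.
\end{equation}

Next we commute $\cL$ and $\cN$ with $P$. Both commute with derivatives. For $p=p_\alpha$ and $z=\pa_{x,t}^\alpha v$,
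\begin{align*}
p\,\cL z-\cL(pz)-(\pa_tp)\,\cN z&=\frac1{h^3}\int_{-h}^h\bigl\{p(t+\sigma)-p(t)-\sigma\,\pa_tp(t)\bigr\}\,z(t+\sigma)\,d\sigma,\\
p\,\cN z-\cN(pz)&=\frac1{h^3}\int_{-h}^h\bigl\{\sigma\,p(t)-\sigma\,p(t+\sigma)\bigr\}\,z(t+\sigma)\,d\sigma.
\end{align*}
Both braces are $O(\sigma^2)$, so both right-hand sides have norm at most $C\|z\|$. Multiplying by $s^{2-|\alpha|}$ and summing over $\alpha$ gives
\begin{equation}\label{eq-A4}
\|Pw\|\le\|\cL Pv\|+C\left(\|\cN v\|_{2,s}+\|v\|_{2,s}\right),\qquad\|P\cN v\|\le\|\cN Pv\|+C\|v\|_{2,s}.
\end{equation}

Let $\widehat v$ be the unitary Fourier transform of $v$ in $t$. We combine \eqref{eq-A4} with \eqref{eq-A2} for $\cN v$ and for $v$, then use \eqref{eq-A3}, and finally apply the Carleman estimate \eqref{eq-A1} to $w$:
\begin{align*}
\|Pw\|&\le\|\cL Pv\|+C\left(\|\cN Pv\|+\|Pv\|\right)+C\left\|(\tau^2+s^2)(1+|m'|)\,\widehat v\,\right\|\\
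&\le C\|\cL Pv\|+C\left(\|\pa_tw\|+s^{7/5}\|w\|\right)+Ch^2\|\pa_t^2w\|\\
&\le C\|\cL Pv\|+Cs^{-1/10}\|Pw\|+Ch^2\|\pa_t^2w\|.
\end{align*}
For large $s$, independently of $h$, the middle term is absorbed by the left-hand side. The same estimate \eqref{eq-A1} for $w$ also gives
\[
\|w(0)\|_\Omega^2\le2\|w\|\,\|\pa_tw\|\le Cs^{-2}\|Pw\|^2,
\]
and the lemma follows.\qed

\end{document}
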